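# Adding a real need not change the theory of the universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathsf{AD}^++\theta_0<\Theta$, we construct a model of ZFC that has the same first-order theory, with real parameters, as each of its generic extensions by a real. In every forcing extension of this model, the Maximality Principle with real parameters holds both for all posets and for $\omega_1$-preserving posets. The first conclusion lowers Woodin's upper bound for the Necessary Maximality Principle, which was $\mathsf{AD}_{\mathbb R}+$"$\Theta$ is regular". The second answers a question of Gappo and Lietz. We also show that an extendible cardinal refutes the $\omega_1$-preserving principle.

## 1. Introduction

All forcing is set forcing. For a definable class $\Gamma$ of posets, $\Box_\Gamma\phi$ says that every poset in $\Gamma$ forces $\phi$, and $\Diamond_\Gamma$ is $\neg\Box_\Gamma\neg$. The *Maximality Principle* $\mathsf{MP}_\Gamma(X)$, which goes back to Stavi–Väänänen [SV] and Hamkins [Ha], is the scheme
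$$\Diamond_\Gamma\Box_\Gamma\phi(x)\to\phi(x)\qquad(x\in X).$$
We omit $\Gamma$ when it is the class of all posets. The subscript $\omega_1$ denotes the class of $\omega_1$-preserving posets.

The usual consistency proofs iterate forcing until every parameter has been dealt with. We treat two principles for which this method does not work.

**The Necessary Maximality Principle** $\Box\mathsf{MP}(\mathbb R)$ of [Ha] says that $\mathsf{MP}(\mathbb R)$ holds in every forcing extension, for the reals of that extension. Welch showed that it implies projective determinacy, and Woodin improved this to $\mathsf{AD}^{L(\mathbb R)}$. Woodin also proved it consistent relative to $\mathsf{AD}_{\mathbb R}+$"$\Theta$ is regular". These results are reported in [HW], and I know of no better upper bound.

**The principle $\mathsf{MP}_{\omega_1}(\mathbb R)$** concerns a class that cannot be iterated transfinitely. Gappo and Lietz [GL, §3.3] proved $\mathsf{MP}_{\omega_1}(\omega_1)$ consistent relative to a Woodin cardinal with a measurable above it. They noted that $\mathsf{MP}_{\omega_1}(H_{\omega_2})$ is false, and asked whether $\mathsf{MP}_{\omega_1}(\mathbb R)$ is consistent.

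We derive both principles from a new absoluteness principle. A *real extension* of $V$ is a generic extension of the form $V[y]$, where $y$ is a real.

> **Real Invariance** ($\mathsf{RI}$) is the following scheme. For every real $x\in V$ and every real extension $V[y]$,
> $$V\models\phi(x)\iff V[y]\models\phi(x).$$

Here $\phi$ is any formula of set theory, and there is no bound on the size of the forcing. For example, every extension by $\mathrm{Col}(\omega,\lambda)$ is a real extension.

Recall that $\Theta$ is the supremum of the ordinals onto which $\mathbb R$ can be mapped, and $\theta_0$ is the corresponding supremum for ordinal definable maps.

**Theorem A.** Assume $\mathsf{ZF}+\mathsf{AD}^++\theta_0<\Theta$. Then there is a countable transitive model of $\mathsf{ZFC}+\mathsf{RI}$ with no inaccessible cardinals.

**Theorem B.** $\mathsf{ZFC}+\mathsf{RI}$ implies $\mathsf{GCH}$, $\Box\mathsf{MP}(\mathbb R)$ and $\mathsf{MP}_{\omega_1}(\mathbb R)$. If in addition there are no inaccessible cardinals, then:

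1. $\mathsf{MP}_{\omega_1}(\mathbb R)$ holds in every forcing extension.
2. $\mathsf{MP}_\Gamma(\mathbb R)$ holds for every definable class $\Gamma$ that provably contains the proper posets.

So $\Box\mathsf{MP}(\mathbb R)+\mathsf{MP}_{\omega_1}(\mathbb R)$ has consistency strength strictly below $\mathsf{AD}^++\theta_0<\Theta$. That theory is the first step of the Solovay hierarchy above $\mathsf{AD}^+$, and it is weaker than $\mathsf{AD}_{\mathbb R}$ alone [Sa]. By Woodin's work on derived models, it is consistent relative to a limit $\lambda$ of Woodin cardinals with a ${<}\lambda$-strong cardinal below it (see [St]).

The last theorem shows that $\mathsf{MP}_{\omega_1}(\mathbb R)$ cannot be forced over a universe with sufficiently large cardinals.

**Theorem C** (ZFC). If the mantle is a ground and there is a proper class of Woodin cardinals, then $\mathsf{MP}_{\omega_1}(\mathbb R)$ fails. In particular, if there is an extendible cardinal, then $\mathsf{MP}_{\omega_1}(\mathbb R)$ fails in every forcing extension.

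**The idea of Theorem A.** Gappo and Lietz use the fact that the theory of $L[z]$ is constant on a Turing cone. This does not handle real parameters, because $L[x]$ satisfies "$V=L[x]$" and its proper extensions do not. We replace $L[x]$ by the least model $M(A,x)$ that contains $x$ and is closed under a set of reals $A$, where $A$ is not ordinal definable from any real. The same model has many presentations $M(A',z)$. Given $x$, we find *inside* $M(A,x)$ both a code for a generic presentation $A'$ and the base of a cone of $z$ on which the theory of $(M(A',z),x)$ is constant. This is possible because the relevant forcing relation is ordinal definable from a real, and therefore simple relative to $A$.

The argument borrows from Woodin's self-justifying systems and from the Kechris–Woodin use of Baire category on countable sets of ordinals [KW]. It uses no fine structure.

## 2. Proof of Theorem B

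Let $y$ be a real in a generic extension $V[g]$. Then $V[y]$ is the union of the models $L[b,y]$, for $b\in V$ a set of ordinals. It is a generic extension of $V$, and $V[g]$ is a generic extension of it [Je, Ch. 15]. Hence each instance of $\mathsf{RI}$ is expressed by a first-order sentence. Applying $\mathsf{RI}$ to these sentences, we see that **$\mathsf{RI}$ passes to every real extension**.

We use almost disjoint coding [JS] in the following form. For $r\in2^\omega$, let $\hat r\subseteq\omega$ be the set of codes of initial segments of $r$. Given $Z_0\subseteq Z\subseteq 2^\omega$, a ccc poset of size at most $|Z|+\aleph_0$ adds $y\subseteq\omega$ with
$$Z_0=\{r\in Z: y\cap\hat r\text{ is finite}\}.$$
The generic filter is recoverable from $y$ and $Z_0$.

**Lemma 2.1.** Let $V[g]$ be a generic extension with the same $\omega_1$ as $V$. Then some extension of $V[g]$ by a proper poset is a real extension of $V$ and satisfies CH.

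*Proof.* We may assume $g\subseteq\lambda$, where $\lambda\ge(2^{\aleph_0})^{V[g]}$. Add a surjection $f:\omega_1\to\lambda$ by countable conditions. Then CH holds. Let $X\subseteq\omega_1$ code $f^{-1}[g]$ and the relation $f(\xi)\le f(\eta)$. Then $V[g][f]=V[X]$.

Take a sequence $\langle r_\xi:\xi<\omega_1\rangle\in V$ of distinct elements of $2^\omega$, and code $\{r_\xi:\xi\in X\}$ by $y$ as above. The resulting model is $V[y]$, and it satisfies CH. The forcing used over $V[g]$ is $\sigma$-closed followed by ccc, so it is proper. ∎

Now assume $\mathsf{RI}$.

**GCH.** By Lemma 2.1, some real extension satisfies CH. So all real extensions do. CH in the extension by $\mathrm{Col}(\omega,\lambda)$ gives $2^\lambda=\lambda^+$ in $V$.

**The Necessary Maximality Principle.** Suppose that $x$ is a real of $V[g]$ and that $V[g][h]\models\Box\phi(x)$. Collapse a sufficiently large cardinal to $\omega$ over $V[g][h]$. The result is a real extension of $V[x]$, and it satisfies $\Box\phi(x)$. By $\mathsf{RI}$ in $V[x]$, we have $V[x]\models\Box\phi(x)$. Hence $V[g]\models\phi(x)$.

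**The $\omega_1$-preserving principle.** We show that $\mathsf{MP}_{\omega_1}(\mathbb R)$ holds in every $V[g]$ whose $\omega_1$ is a successor cardinal $\nu^+$ of $V$. This includes $V$ itself.

Let $x\in V[g]$ be a real. Suppose that $V[g][h]$ has the same $\omega_1$ as $V[g]$ and satisfies $\Box_{\omega_1}\phi(x)$. Choose a real $x'\in V[g]$ coding $x$ and a wellordering of type $\nu$. Then $V[x']$ has the same $\omega_1$ as $V[g][h]$. By Lemma 2.1 over $V[x']$, some $\omega_1$-preserving extension of $V[g][h]$ is a real extension of $V[x']$. It still satisfies $\Box_{\omega_1}\phi(x)$. By $\mathsf{RI}$ in $V[x']$, so does $V[x']$. Hence $V[g]\models\phi(x)$.

**Clauses 1 and 2.** Suppose there are no inaccessible cardinals. By GCH, every regular uncountable cardinal is a successor. So the previous argument applies to every $V[g]$, which proves clause 1.

For clause 2, let $x\in V$ and suppose $V[g]\models\Box_\Gamma\phi(x)$. Choose $x'$ as above. By Lemma 2.1, some extension of $V[g]$ by a proper poset is a real extension of $V[x']$, and hence of $V$. It satisfies $\phi(x)$, so $V$ does too. ∎

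## 3. The set $A$

In Sections 3–5 we assume $\mathsf{ZF}+\mathsf{AD}^++\theta_0<\Theta$.

We may also assume $\mathsf{DC}$ and $V=L(\mathcal P(\mathbb R))$. To see this, pass to $L(B,\mathbb R)$, where $B$ is a prewellordering of $\mathbb R$ of length $\theta_0$. This model satisfies $\mathsf{AD}^++\mathsf{DC}$. It depends only on the Wadge rank of $B$, so it is ordinal definable. Its $\theta_0$ is therefore at most the original one, and so less than its $\Theta$.

Write $\theta=\theta_0$ and $\mathbb R=\omega^\omega$. We identify $\mathbb R$ recursively with its finite and countable powers, and write $\neg B$ for $\mathbb R\setminus B$. A set is *projective in $B$* if it is definable over $(HC,\in,B)$ from a real.

A *semiscale* on a set $P$ is a sequence of ordinal-valued functions $\rho_n$ on $P$, called norms, with the following property. If $w_k\in P$, $w_k\to w$, and each $\rho_n(w_k)$ is eventually constant in $k$, then $w\in P$. It is a *scale* if, moreover, $\rho_n(w)$ is always at most the eventual value. The tree of a semiscale on $P$ projects to $P$.

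### Results quoted

The first three items are classical; see [Mo] and [Ja].

**(D1)** For sets of reals $B$ and $C$, either $B\le_W C$ or $C\le_W\neg B$. The Wadge order is wellfounded. Every set of Turing degrees contains or avoids a cone. Every subset of a Polish space has the Baire property, and wellordered unions of meager sets are meager. Wellorderable sets of reals are countable, and $\omega_1$ is inaccessible in every inner model of ZFC.

**(D2)** (Coding Lemma.) Let $\preceq$ be a prewellordering of $\mathbb R$ of length $\eta$, and let $T$ be a tree on $\omega\times\eta$. Then the set of codes of nodes of $T$ is $\boldsymbol\Sigma^1_1(\preceq,\prec)$, and so is $p[T]$. In particular, if $\eta<\theta$, then $T$ is OD from a real.

**(D3)** (Periodicity.) Suppose $B$ and $\neg B$ have scales that are projective in $B$. Then every set projective in $B$ has such a scale. Every relation projective in $B$ is uniformized by a function projective in $B$.

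**(D4)** (Wilson [Wi], extending work of Martin, Woodin and Jackson.) Under our hypotheses, every $\Pi^2_1$ set has a scale each of whose norms is OD. The sequence of norms need not be OD. By Woodin's $\Sigma_1$-reflection theorem [ST], the set
$$U=\{(x,y)\in\mathbb R^2:y\notin \mathrm{OD}(x)\}$$
is $\Pi^2_1$, so it has such a scale.

**(D5)** (Harrington–Kechris [HK] for existence, Woodin [W1] for uniqueness.) If an uncountable ordinal $\lambda$ is below a Suslin cardinal, there is a unique countably complete normal fine ultrafilter on $\mathcal P_{\omega_1}(\lambda)$. In particular, this ultrafilter is OD.

The next lemma is essentially known (compare [Ja]). We prove it in the form we need.

**Lemma 3.1.**

(a) $\theta$ has cofinality $\omega$.

(b) There are OD sets $C_n$, for $n<\omega$, such that every set of reals that is OD from a real is Wadge reducible to some $C_n$.

(c) Every OD set of reals has a semiscale each of whose norms is OD from a real.

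*Proof.* Every section $U_x$ is nonempty. So $U$ is not the projection of a tree that is OD from a real $x$: the leftmost branch over $x$ would give $y\in\mathrm{OD}(x)$ with $(x,y)\in U$.

Let $\langle\psi_n\rangle$ be a scale on $U$ with OD norms, where $\psi_n$ is onto $\lambda_n<\theta$. By (D2), $U$ is not $\eta$-Suslin for any $\eta<\theta$. Therefore
$$\text{there is no }\eta<\theta\text{ into which every }\lambda_n\text{ injects.}\tag{1}$$
This proves (a).

Let $C_n$ be the prewellordering induced by $\psi_n$, and let $C$ be OD from a real. If every $C_n$ were reducible to $\neg C$, then the whole scale would be OD from a real, which is impossible. Wadge's lemma now gives (b).

For (c), let $C$ be OD. The OD sets reducible to $\neg C$ form an OD image of $\mathbb R$, so their canonical wellordering has length less than $\theta$. For fixed $n$, the sets
$$U_{n,\alpha}=\{w\in U:\psi_n(w)\le\alpha\}\qquad(\alpha<\lambda_n)$$
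are OD and distinct. By (1), some $U_{n,\alpha}$ is not reducible to $\neg C$. Thus $C=f^{-1}[U_{n,\alpha}]$ for a continuous $f$. Since $\langle\psi_i\rangle$ is a scale, $\langle\psi_i\circ f:i<\omega\rangle$ is a semiscale on $C$. ∎

Choose such semiscales on all the sets $C_n$ and $\neg C_n$. Fix a real $a$ such that each of their norms is $\mathrm{OD}(a)$. **Until the end of Section 5, "definable" without qualification means $\mathrm{OD}(a)$.** An ordinal that is a definable image of $\mathbb R$ is less than $\theta$, because the parameter $a$ can be absorbed into the argument.

Order the definable sets of reals first by Wadge rank and then by the canonical wellordering of $\mathrm{OD}(a)$. Every nonempty proper initial segment is a definable image of $\mathbb R$. So there is a definable list $\langle B_\alpha:\alpha<\theta\rangle$ of all definable sets of reals, possibly with repetitions. Let $\varphi_\alpha:\mathbb R\to\theta$ be the rank function of $B_\alpha$ if $B_\alpha$ codes a prewellordering of $\mathbb R$. Otherwise let $\varphi_\alpha=0$.

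**Definition 3.2.** A countable set $\sigma\subseteq\theta$ *justifies* $B\subseteq\mathbb R$ if the following holds. Suppose $w_k\to w$ and, for each $\alpha\in\sigma$, the sequence $\varphi_\alpha(w_k)$ is eventually constant. If all $w_k$ lie in $B$, then $w\in B$. If all $w_k$ lie in $\neg B$, then $w\in\neg B$.

Let $J$ be the set of $\alpha$ such that some countable set justifies $B_\alpha$. A nonempty countable $\sigma\subseteq\theta$ is *good* if it justifies $B_\alpha$ for every $\alpha\in\sigma\cap J$. A sequence $s\in\theta^\omega$ is *good* if its range is good. For every $s\in\theta^\omega$, put
$$A_s=\{n^\frown w: s(n)\in J\text{ and }w\in B_{s(n)}\}.$$

The set $J$, the notion of goodness, and the map $s\mapsto A_s$ are definable. Justification persists when $\sigma$ is enlarged, so by DC every countable subset of $\theta$ is contained in a good set.

By the choice of $a$, each $C_n$ has an index in $J$. Fix a good $s_0$ whose range contains an index of each $C_n$, and set
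$$A=A_{s_0}.$$
By Lemma 3.1(b), **every definable set of reals is Wadge reducible to $A$**.

Choose OD surjections $\pi_m$ from $\mathbb R$ onto ordinals cofinal in $\theta$. Define $\pi:\mathbb R\to\theta$ by $\pi(m^\frown w)=\pi_m(w)$. A real $c$, viewed as a sequence of reals $(c)_i$, codes the sequence $s_c(i)=\pi((c)_i)$. Every element of $\theta^\omega$ has a code.

**Lemma 3.3.** If $Z\subseteq\theta^{<\omega}\times\mathbb R$ is definable, then
$$\{(c,k,w):(s_c{\restriction}k,w)\in Z\}$$
is projective in $A$.

*Proof.* Fix $k$ and the first entries of $(c)_0,\dots,(c)_{k-1}$. The corresponding part of this set is definable, since it involves only finitely many $\pi_m$. So the set is a countable union of continuous preimages of $A$. One real codes all the reductions. ∎

## 4. Tame relations

Give $\theta^\omega$ the product of the discrete topologies. Call $R\subseteq\theta^\omega\times\mathbb R^m$ *tame* if there is a definable tree $T$ on $\theta\times\omega^m\times\lambda$, for some ordinal $\lambda$, such that
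$$R(s,\vec w)\iff(s,\vec w)\in p[T]\qquad\text{for all good }s\text{ and all }\vec w.$$

**Lemma 4.1.** The relations "$v\in A_s$" and "$v\notin A_s$" are tame, witnessed by trees on $\theta\times\omega\times\theta$.

*Proof.* Let $T^+$ consist of the triples
$$\bigl(s{\restriction}k,\ (n^\frown w){\restriction}k,\ \langle\varphi_{s(i)}(w):i<k\rangle\bigr),$$
where $s\in\theta^\omega$, $k<\omega$ and $n^\frown w\in A_s$. Define $T^-$ in the same way using $n^\frown w\notin A_s$. These trees are definable, and each relation is contained in the projection of its tree.

Conversely, suppose that $s$ is good and $(s,n^\frown w,t)$ is a branch of one of the trees. For each $k>n$, choose $s^k$ and $n^\frown w_k$ witnessing that its initial segment of length $k$ is in the tree. Then $w_k\to w$ and $s^k(n)=s(n)$. Also $\varphi_{s(i)}(w_k)=t(i)$ whenever $k>i$.

If $s(n)\notin J$, then the tree must be $T^-$, and indeed $n^\frown w\notin A_s$. If $s(n)\in J$, then the $w_k$ all lie in $B_{s(n)}$ in the case of $T^+$, and all lie outside it in the case of $T^-$. The same is true of $w$, because $\mathrm{ran}(s)$ justifies $B_{s(n)}$. ∎

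**Corollary 4.2.** Every relation projective in $A$ has a uniformization projective in $A$. There is an OD countably complete normal fine ultrafilter $\mu$ on $\mathcal P_{\omega_1}(\theta)$, and $\mu$-almost every $\sigma$ is good.

*Proof.* The sections of $T^+$ and $T^-$ at $s_0$ project to $A$ and $\neg A$. By Lemma 3.3, being a branch through one of these sections is projective in $A$ in the codes. Hence so is being the leftmost branch over a given real. So the leftmost-branch scales on $A$ and $\neg A$ are projective in $A$, and (D3) applies.

In particular, every set projective in $A$ is Suslin. The prewellordering induced by $\pi$ is projective in $A$. By (D2), all $\theta$-Suslin sets therefore lie in one level of the projective hierarchy over $A$. That hierarchy is proper, so there is a Suslin cardinal above $\theta$. Now (D5) gives $\mu$.

Suppose almost every $\sigma$ is not good. By normality, there is a single $\alpha\in J$ such that almost no $\sigma$ justifies $B_\alpha$. But some countable set justifies $B_\alpha$, and almost every $\sigma$ contains that set. ∎

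**Lemma 4.3.** The tame relations include the recursive relations on reals. They are closed under recursive substitutions in the real variables, finite unions and intersections, unions of definable $\omega$-sequences, $\exists^{\mathbb R}$ and $\forall^{\mathbb R}$.

*Proof.* Each operation acts separately for each $s$, so the behavior at sequences that are not good is irrelevant. For the union of a definable sequence, choose the least definable witnessing tree for each term. All cases except $\forall^{\mathbb R}$ are then the usual operations on trees.

The remaining case is Moschovakis's second periodicity argument. We check that it works with the extra coordinate in $\theta^\omega$.

Let $y$ range over $\theta^\omega\times\mathbb R^m$. Let $T$ be a definable tree, and put
$$Q=\{y:\forall w\ (y,w)\in p[T]\}.$$
For $y\in Q$, let $\rho_n(y,w)$ consist of the first $n$ entries of the leftmost branch of $T_{y,w}$. We compare these sequences lexicographically.

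For $u\in\omega^{<\omega}$ and $y,y'\in Q$, consider the integer game in which I plays $v$, II plays $v'$, and II wins if
$$\rho_{|u|}(y,u^\frown v)\le\rho_{|u|}(y',u^\frown v').$$
Write $y\le_u y'$ if II has a winning strategy. By the proof of the first periodicity theorem [Mo, 6B.1], $\le_u$ is a prewellordering of $Q$. That proof uses determinacy and DC, and nothing about the space containing $Q$. Let $\chi_u$ be the rank function of $\le_u$. The family $\langle\chi_u:u\in\omega^{<\omega}\rangle$ is definable, so it suffices to show that it is a semiscale on $Q$.

Suppose that $y_k\in Q$, $y_k\to y$, and each $\chi_u(y_k)$ is eventually constant. Fix $w\in\mathbb R$. After passing to a subsequence, we have $y_{k+1}\le_{w\restriction k}y_k$ for all $k$. Choose winning strategies for II and play all these games simultaneously. In game $k$, player I begins with $w(k)$ and then copies II's moves from game $k+1$. Let $w_k$ be $w{\restriction}k$ followed by II's play in game $k$. Then $w_k\to w$, and
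$$\rho_k(y_{k+1},w_{k+1})\le\rho_k(y_k,w_k).$$
For fixed $n$, the sequence $\rho_n(y_k,w_k)$ is therefore nonincreasing for $k\ge n$, and so eventually constant. The eventual values form a branch of $T_{y,w}$. Since $w$ was arbitrary, $y\in Q$. ∎

The next lemma says that witnesses to a tame relation can be read off continuously from a sufficiently generic good sequence.

**Lemma 4.4 (Selection).** Let $R\subseteq\theta^\omega\times\mathbb R^2$ be tame. Suppose that for every good $s$ and every $x$ there is $z$ with $R(s,x,z)$. Then there is a definable set $E\subseteq\mathbb R\times\theta^{<\omega}\times\omega^{<\omega}$ such that the following hold for every $x$.

(i) For all $p\in\theta^{<\omega}$ and $n<\omega$, there are $q\supseteq p$ and $u\in\omega^n$ with $E(x,q,u)$.

(ii) If $E(x,p,u)$, $E(x,q,v)$ and $p\subseteq q$, then $u$ and $v$ are compatible.

(iii) If $s$ is good and $\forall n\,\exists k\ E(x,s{\restriction}k,z{\restriction}n)$, then $R(s,x,z)$.

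*Proof.* Let $T$ witness tameness. For good $g\in\theta^\omega$, the section $T_{g,x}$ is an illfounded tree on $\omega\times\lambda$. Let $b_{g,x}$ be its leftmost branch with respect to the lexicographic wellordering of $\omega\times\lambda$.

Let $\sigma$ be good. Then $\sigma^\omega$ is a Polish space. Comeager many of its elements have range $\sigma$, and so are good. For $p\in\sigma^{<\omega}$ and $t\in(\omega\times\lambda)^{<\omega}$, write $p\Vdash_{\sigma,x}t$ if $|p|\ge|t|$ and $t\subseteq b_{g,x}$ for comeager many $g\in\sigma^\omega$ extending $p$. This relation has three properties.

- For all $p\in\sigma^{<\omega}$ and all $n$, some extension of $p$ forces some $t$ of length $n$. This follows from the Baire property and the fact that wellordered unions of meager sets are meager.
- If $p\subseteq q$, and $p$ and $q$ force $t$ and $t'$ respectively, then $t$ and $t'$ are compatible. Indeed, some $g$ belongs to both comeager sets.
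- If $p$ forces $t$ and $|t|=n$, then $(p{\restriction}n,x{\restriction}n,t)\in T$.

Let $E(x,p,u)$ hold if, for $\mu$-almost every $\sigma$, there is $t$ such that $p\Vdash_{\sigma,x}t$ and $u$ is the sequence of first coordinates of $t$. Since $\mu$ is OD, $E$ is definable.

For (i), almost every $\sigma$ is good and contains the entries of $p$. For each such $\sigma$, take the least pair $(q_\sigma,t_\sigma)$ given by the first property. By countable completeness, the length of $q_\sigma$ and the first coordinates of $t_\sigma$ are constant almost everywhere. By normality, so is $q_\sigma$.

Clause (ii) follows from the second property.

For (iii), choose $k_n$ with $E(x,s{\restriction}k_n,z{\restriction}n)$. By countable completeness, a single good $\sigma$ witnesses all these statements. Say $s{\restriction}k_n\Vdash_{\sigma,x}t_n$, where $t_n$ has first coordinates $z{\restriction}n$. By the second and third properties, $\bigcup_n t_n$ is a branch of $T_{s,x}$. So $(s,x,z)\in p[T]$. Since $s$ is good, $R(s,x,z)$ holds. ∎

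## 5. Proof of Theorem A

For $B\subseteq\mathbb R$, let $P_B$ be the satisfaction relation of $(HC,\in,B)$:
$$P_B=\{(e,b):e\text{ is a formula},\ b\in HC,\ (HC,\in,B)\models e[b]\}.$$
A countable transitive set $N$ is *$B$-closed* if $(N,\in,P_B\cap N)$ satisfies ZFC, including the axiom schemes for formulas that mention the extra predicate.

**Lemma 5.1.**

(a) For every real $z$ there is a least $B$-closed set containing $z$. We call it $M(B,z)$.

(b) Suppose $N$ is $B$-closed and $f:\mathbb R\to\mathbb R$ is definable over $(HC,\in,B)$ from a real in $N$. Then $N$ is closed under $f$.

(c) Suppose $N$ is $B$-closed and $B'\subseteq\mathbb R$ is definable over $(HC,\in,B)$ from a real in $N$. Then $N$ is $B'$-closed.

*Proof.* (a) The true $\omega_1$ is inaccessible in $L[P_B,z]$. So some countable rank initial segment of that model is $B$-closed. If $N$ is any $B$-closed set of height $\gamma$ containing $z$, then $L_\gamma[P_B,z]$ is contained in $N$ and is $B$-closed. Take the least possible $\gamma$.

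(b) For $x\in N$, the graph of $f(x)$ belongs to $N$ by separation with the predicate $P_B$.

(c) Substituting the definition of $B'$ into a formula is a recursive operation. So $P_{B'}\cap N$ is definable with a parameter over $(N,\in,P_B\cap N)$. ∎

**Lemma 5.2.** Let $N$ be $B$-closed, and let $p$ be a condition in a poset $\mathbb P\in N$. Then there is an $N$-generic filter $G\ni p$ such that $N[G]$ is $B$-closed.

*Proof.* For a name $\tau\in N$, write $q\Vdash^*e(\tau)$ if there is a countable family $\mathcal D$ of dense subsets of $\mathbb P$ such that
$$(HC,\in,B)\models e[\tau^G]$$
for every filter $G\ni q$ meeting all members of $\mathcal D$. This is a first-order statement about $(\mathbb P,q,\tau)$ over $(HC,\in,B)$, obtained recursively from $e$. Hence the relation $\Vdash^*$ is definable over $(N,\in,P_B\cap N)$ from $\mathbb P$.

The $N$-generic filters form a Polish space with basic open sets $[q]=\{G:q\in G\}$. If $O$ is dense and open in this space, then $\{q:[q]\subseteq O\}$ is dense in $\mathbb P$. So, by the Baire property, each set
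$$D_{e,\tau}=\{q:q\Vdash^*e(\tau)\text{ or }q\Vdash^*\neg e(\tau)\}$$
is dense.

Choose a witnessing family for each true instance of $\Vdash^*$. Take an $N$-generic $G\ni p$ that meets every $D_{e,\tau}$ and every member of these countably many families. Then
$$P_B\cap N[G]=\{(e,\tau^G):\tau\in N\text{ and }\exists q\in G\ \ q\Vdash^*e(\tau)\}.$$
So $P_B\cap N[G]$ is definable with parameters over $(N[G],\in,N,P_B\cap N)$. By the forcing theorem, that structure satisfies ZFC in its full language. ∎

Let $\mathrm{Stab}(s,x,z)$ say that for every real $y$,
$$(M(A_s,x\oplus z\oplus y),\in,x)\equiv(M(A_s,x\oplus z),\in,x).$$
These structures have a constant for $x$ but no predicate for $A_s$.

**Lemma 5.3.** The relation $\mathrm{Stab}$ is tame. For all $s$ and $x$ there is $z$ with $\mathrm{Stab}(s,x,z)$.

*Proof.* The model $M(A_s,v)$ depends only on the Turing degree of $v$. For each formula $\phi$, the truth value of $\phi(x)$ in $M(A_s,v)$ is thus constant on a cone. Let $z$ be a base for the intersection of these countably many cones. This proves the second assertion.

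For tameness, use the usual coding of $HC$ by reals. Let $R_e(s,w)$ say that $w$ codes some $b$ with $(e,b)\in P_{A_s}$. For each $e$, this is expressed by a formula of second-order arithmetic with a predicate for $A_s$. Push negations inward, and treat number quantifiers as real quantifiers. Lemmas 4.1 and 4.3 then show that $R_e$ and its complement are tame.

The sequence $\langle R_e\rangle$ is definable. By closure under definable unions, the relation
$$P^*(s,e^\frown w)\iff R_e(s,w)$$
and its complement are tame.

Finally, "$N$ is $A_s$-closed" is expressed by a single formula over $(HC,\in,P_{A_s})$, independent of $s$. The same is therefore true of "$N=M(A_s,v)$" and of $\mathrm{Stab}(s,x,z)$. So $\mathrm{Stab}$ is expressed in second-order arithmetic with a predicate for $P^*(s,\cdot)$. It is tame by Lemma 4.3. ∎

**Theorem 5.4.** There is a real $z_0$ such that for all $x\ge_T z_0$ and all reals $y$,
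$$(M(A,x),\in,x)\equiv(M(A,x\oplus y),\in,x).$$

*Proof.* Let $E$ be given by Lemma 4.4 for the relation $\mathrm{Stab}$. For reals $x,c,z,h$, let $Q(x,c,z,h)$ be the conjunction of:

1. $s_c$ is good.
2. $s_c\circ h=s_0$.
3. $\forall n\,\exists k\ E(x,s_c{\restriction}k,z{\restriction}n)$.

The relation $Q$ is projective in $A$. Indeed, Lemma 3.3 applies to $E$ and to the definable relations
$$\alpha=\beta,\qquad\alpha\in J,\qquad w\in B_\alpha,\qquad\varphi_\alpha(w)=\varphi_\alpha(w').$$
The relation $Q$ is built from their coded versions using Boolean operations and number and real quantifiers, with a code for $s_0$ as a parameter.

For every $x$ there are $c,z,h$ with $Q(x,c,z,h)$. To see this, build $s\in\theta^\omega$ by finite extensions. At stage $n$, use 4.4(i) to reach an initial segment $q$ with $E(x,q,u_n)$ for some $u_n\in\omega^n$. Then append one more ordinal. By bookkeeping, arrange that $\mathrm{ran}(s)$ includes $\mathrm{ran}(s_0)$, and includes a justifying set for $B_\alpha$ whenever $\alpha\in J$ appears in $s$. Then $s$ is good. By 4.4(ii), $z=\bigcup_n u_n$ is a real. Choose a code $c$ for $s$, and choose $h$ with $s\circ h=s_0$.

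By Corollary 4.2, there is a function $F$, projective in $A$, such that $Q(x,F(x))$ for all $x$. The relation "$w\in A_{s_c}$" is also projective in $A$, by Lemma 3.3. Let $z_0$ be a real from which both $F$ and this relation are definable over $(HC,\in,A)$.

Fix $x\ge_T z_0$. Put $F(x)=(c,z,h)$ and $A'=A_{s_c}$. By 4.4(iii), $\mathrm{Stab}(s_c,x,z)$ holds. By 5.1(b), every $A$-closed set containing $x$ also contains $c$, $z$ and $h$.

The set $A'$ is definable over $(HC,\in,A)$ from $z_0$ and $c$. Conversely,
$$n^\frown w\in A\iff h(n)^\frown w\in A'.$$
By 5.1(c), a set containing $x$, $c$ and $h$ is $A$-closed if and only if it is $A'$-closed. Therefore, for every real $y$,
$$
\begin{aligned}
M(A,x\oplus y)&=M(A,\ x\oplus z\oplus c\oplus h\oplus y)\\
&=M(A',\ x\oplus z\oplus c\oplus h\oplus y).
\end{aligned}
$$
By $\mathrm{Stab}(s_c,x,z)$, the theory of the last model with parameter $x$ does not depend on $y$. Comparing an arbitrary $y$ with a recursive one proves the theorem. ∎

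**Proof of Theorem A.** Let $W=M(A,z_0)$. If $\kappa$ were inaccessible in $W$, then $V_\kappa^W$ would be a smaller $A$-closed set containing $z_0$. So $W$ has no inaccessible cardinals.

Suppose $\mathsf{RI}$ fails in $W$. Then there are a formula $\phi$ and a real $x_0\in W$ such that $W\models\phi(x_0)$, while some condition $p$ forces that the extension is a real extension satisfying $\neg\phi(x_0)$. By Lemma 5.2, there is a generic $G\ni p$ such that $W[G]$ is $A$-closed. Write $W[G]=W[y]$ with $y$ a real. Put $x=z_0\oplus x_0$, so that $W=M(A,x)$.

By minimality,
$$W\subseteq M(A,x\oplus y)\subseteq W[y].$$
The middle model is a transitive model of ZFC containing $y$, so it equals $W[y]$. Theorem 5.4 now gives $(W,\in,x)\equiv(W[y],\in,x)$, a contradiction. ∎

## 6. Proof of Theorem C

We return to ZFC. Let $\mathbb M$ be the mantle, the intersection of all grounds. Usuba proved that $\mathbb M$ is a forcing-invariant model of ZFC [U1], and that it is a ground if there is an extendible cardinal [U2]. An extendible cardinal also yields a proper class of Woodin cardinals. Both hypotheses of Theorem C are preserved by forcing, so its second assertion follows from its first.

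Assume the hypotheses of the first assertion. For a real $x$, the model $\mathbb M[x]$ is uniformly definable from $x$, and it is the same in every forcing extension.

**Lemma 6.1.** $\mathsf{MP}_{\omega_1}(\mathbb R)$ implies that $\omega_1^{\mathbb M[x]}<\omega_1$ for every real $x$.

*Proof.* Suppose $\omega_1^{\mathbb M[x]}=\omega_1$. For $y\subseteq\omega$, let
$$Z_y=\{r\in2^\omega\cap\mathbb M[x]:y\cap\hat r\text{ is finite}\}.$$
Consider the statement that some $Z_y$ contains exactly one code for each infinite countable ordinal. It can be forced by almost disjoint coding, and it persists to $\omega_1$-preserving extensions. So it is true. Fix a witness $y$.

The codes in $Z_y$ give bijections $e_\xi:\omega\to\xi$ for $\omega\le\xi<\omega_1$. This sequence has the same definition from $x$ and $y$ in every $\omega_1$-preserving extension.

We finish as in [GL, §2.1]. For each $n$, the regressive function $\xi\mapsto e_\xi(n)$ is constant on a stationary set. Shooting a club through that set preserves $\omega_1$ and makes the function persistently constant on a club. By $\mathsf{MP}_{\omega_1}(\mathbb R)$, it is already constant on a club. Intersecting these clubs gives $\xi\ne\eta$ with $e_\xi=e_\eta$, which is absurd. ∎

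**Lemma 6.2.** Some $\omega_1$-preserving extension contains a real $x$ with $\omega_1^{\mathbb M[x]}=\omega_1$.

*Proof.* Take a regular $\lambda\ge\omega_2$ larger than the size of a forcing that leads from $\mathbb M$ to $V$. The set
$$S=\{\gamma<\lambda:\mathrm{cf}^{\mathbb M}(\gamma)=\omega\}$$
is stationary in $V$. Choose a set of ordinals $b\in\mathbb M$ such that every element of $S$ has cofinality $\omega$ in $L[b]$. We force in three steps.

*Step 1.* Force with the increasing continuous maps from countable successor ordinals into $S$. Since $S$ is a stationary set of ordinals of cofinality $\omega$, this adds no countable sequences of ordinals. It adds an increasing continuous cofinal map $d:\omega_1\to\lambda$ with range contained in $S$.

*Step 2.* Take a Woodin cardinal $\delta>\lambda$ with a measurable cardinal above it. By a theorem of Shelah (see [W2]), a semiproper forcing of size $\delta$ makes the nonstationary ideal on $\omega_1$ saturated and makes $\delta=\omega_2$. By [W2, Theorem 3.17], saturation together with a measurable cardinal implies $\boldsymbol\delta^1_2=\omega_2$. That is,
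$$\omega_2=\sup\{(\omega_1^+)^{L[x]}:x\in\mathbb R\},$$
where $\omega_1$ is the true $\omega_1$.

So there is a real $x$ with $|\lambda|^{L[x]}=\omega_1$. Since $\lambda$ has true cofinality $\omega_1$, the model $L[x]$ contains an increasing continuous cofinal map $c:\omega_1\to\lambda$. The maps $c$ and $d$ agree on a club $D$ of limit ordinals. Every element of $D$ has cofinality $\omega$ in $L[b,x]$.

*Step 3.* Choose $X\subseteq\omega_1$ such that for each $\eta\in D\cup\{0\}$, the set $\{n:\eta+n\in X\}$ codes the next element of $D$ above $\eta$.

We claim that every $\xi<\omega_1$ is countable in $L[b,x,X\cap\xi]$. Otherwise, let $\zeta\le\xi$ be the $\omega_1$ of that model. Then $\zeta\notin D$, so $D\cup\{0\}$ has a largest element $\eta$ below $\zeta$. Since $\eta+\omega\le\xi$, the model contains a real coding an ordinal above $\zeta$. This contradiction proves the claim.

Now use Jensen–Solovay coding. Recursively let $r_\xi$ be the least element of $2^\omega$ in $L[b,x,X\cap\xi]$ that differs from all earlier $r_\eta$. It exists by the claim. By ccc forcing, add $y$ such that $\xi\in X$ if and only if $y\cap\hat r_\xi$ is finite. In $L[b,x,y]$ we recover $X$ and $\langle r_\xi\rangle$ by simultaneous recursion. So $L[b,x,y]$ computes $\omega_1$ correctly, and hence so does $\mathbb M[x\oplus y]$. ∎

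The sentence "there is a real $x$ with $\omega_1^{\mathbb M[x]}=\omega_1$" persists to $\omega_1$-preserving extensions. By Lemma 6.2, $\mathsf{MP}_{\omega_1}(\mathbb R)$ implies that it is true. This contradicts Lemma 6.1, and proves Theorem C. ∎

## 7. What remains open

We have not determined the exact consistency strength of $\mathsf{RI}$ or of $\Box\mathsf{MP}(\mathbb R)$. Both imply $\mathsf{AD}^{L(\mathbb R)}$, by Woodin's lower bound, and both are strictly weaker in consistency strength than $\mathsf{AD}^++\theta_0<\Theta$.

Gappo and Lietz also ask about the stronger principle $\mathsf{MP}_{\omega_1}(\mathbb R\cup\omega_2)$, which we do not settle. It would suffice to find a model of $\mathsf{RI}$ with a Woodin cardinal and a measurable above it. By Section 2, forcing $\boldsymbol\delta^1_2=\omega_2$ over such a model as in Step 2 preserves $\mathsf{MP}_{\omega_1}(\mathbb R)$. In the extension, every ordinal below $\omega_2$ is definable in some $L[x]$ from $x$ and $\omega_1$, so it can be replaced by a real parameter.
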